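\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Un}{\mathds{1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\call}{\mathcal{L}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

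\begin{document}
\title{Large deviations of quasi-free fermionic machines\\ and networks of two-bath systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy exchanged between a finite quasi-free fermionic system and several Markovian thermal baths. Andr\'eys proved that the mean fluxes are always those of a combination of two-bath systems, so that the machine cannot be a fridge. We extend this theorem to the large deviations. Under the Gallavotti--Cohen symmetry, the joint rate function of the fluxes is bounded below by that of a network of independent two-bath Poisson junctions, with the same mean fluxes and the same energy quanta. Without the symmetry this can fail, even if blocks coupled to all the baths but one are allowed. For every machine, however, the comparison holds for the total flux entering the $k$ hottest baths. We also obtain a sharp bound on the probability of ever moving a given amount of energy into these baths, for any initial state and any time-dependent couplings.
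\end{abstract}

\tableofcontents

\section{Introduction}

A small quantum system in contact with three thermal baths can use the flow of energy between two of them to cool the third \cite{LPS}. Linear systems are unable to do so. This is known for classical harmonic networks \cite{EZ} and for networks of quantum oscillators \cite{MP}, and a related obstruction holds for Gaussian thermal operations \cite{Ser}. These results concern mean values. The energy exchanged with a bath is a random quantity \cite{EHM}, and it is natural to ask whether its fluctuations obey similar restrictions.

We consider this question for the thermal quasi-free fermionic semigroups of Andr\'eys \cite{And}, which are continuous-time limits of repeated interactions \cite{AP}. There are $n$ baths, with inverse temperatures $\beta_1\leq\dots\leq\beta_n$. The energy $N^i_t$ received by the $i$-th bath up to time $t$ is a jump process, whose large deviations were studied for general thermal semigroups in \cite{JPW}. They are described by
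\[
e(\alpha)=\lim_{t\to\infty}\frac1t\log\E\big(e^{\scal{\alpha,N_t}}\big),\qquad I(\zeta)=\sup_{\alpha\in\R^n}\big(\scal{\alpha,\zeta}-e(\alpha)\big).
\]
Theorem 21 of \cite{And} states that the mean fluxes $J_i=\partial_ie(0)$ are sums of fluxes between pairs of baths, each going from the hotter bath to the colder one. Equivalently, their sum is zero and
\begin{equation}\label{eq:mean}
J_1+\dots+J_k\leq0\qquad\text{for all }k.
\end{equation}
This locates the zero of $I$. Theorem 32 of \cite{And} computes $e$ through a Riccati equation when the semigroup is positivity improving, but it does not compare $e$ with two-bath systems.

The closest results on fluctuations come from mesoscopic transport and rest on the Levitov--Lesovik determinant \cite{LL}. For two terminals, Abanov and Ivanov \cite{AI} factorized this determinant into independent one-particle events. For more terminals, Kambly and Ivanov \cite{KI} wrote it in terms of a linear combination of positive matrices and showed that it does not factorize. The three-terminal statistics with a fixed number of particles were recently characterized in \cite{WLSA}. Upper bounds on the noise are given in \cite{TS}. The uncertainty relations of \cite{BS,SFA} go in the other direction, and say that the fluctuations cannot be too small. We are not aware of an earlier comparison of the joint large deviations with a network of two-bath systems in detailed balance.
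\vspace{0.3cm}

In the second section we describe the model and prove a Levitov--Lesovik formula for $e$ (Theorem \ref{theo:formula}). No ergodicity is assumed, and the error at finite time is bounded explicitly. Formulas of this type for Markovian reservoirs appear in \cite{JFG} for the mean current and in \cite{GA} for boundary-driven chains.

The third section contains the main result (Theorem \ref{theo:main}). If the Gallavotti--Cohen symmetry holds, for instance if the model is time-reversal invariant, there are rates $r^\eps_{ij}\geq0$ such that for all $\alpha\in\R^n$
\[
e(\alpha)\leq\sum_\eps\sum_{i<j}r_{ij}^\eps\Big(e^{\eps(\alpha_j-\alpha_i)}-1+e^{-\eps(\beta_j-\beta_i)}\big(e^{\eps(\alpha_i-\alpha_j)}-1\big)\Big),
\]
where $\eps$ runs over the one-particle energies. The right-hand side describes independent two-bath systems in detailed balance. Both sides vanish at $0$, and the first order of the inequality at this point is the decomposition of \cite{And}. The symmetry assumption cannot be removed (Proposition \ref{prop:chain}).

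We also strengthen \eqref{eq:mean} in two ways which require no symmetry. Let $Q^k_t=N^1_t+\dots+N^k_t$. This flux is dominated by a single two-bath system with the same mean, and it satisfies a two-sided fluctuation inequality (Theorem \ref{theo:cut}). Moreover, if $E_S$ is the largest energy that the system can store, then (Theorem \ref{theo:finite})
\[
\P\big(\exists t:\ Q_t^k\geq E_S+q\big)\leq e^{-(\beta_{k+1}-\beta_k)q},\qquad
I(\zeta)\geq\sum_{k=1}^{n-1}(\beta_{k+1}-\beta_k)(\zeta_1+\dots+\zeta_k)_+ .
\]
Both bounds are optimal.

\section{Energy exchanges for thermal quasi-free semigroups}

The following notations are used throughout.
\begin{itemize}
\item All Hilbert spaces are finite dimensional. We write $c^*(g)$, $c(g)$ for the fermionic creation and annihilation operators, and $\Gamma$, $d\Gamma$ for the multiplicative and additive second quantizations.
\item We set $\Delta_k=\beta_{k+1}-\beta_k\geq0$. The vector $\ind_k\in\R^n$ has its first $k$ entries equal to $1$ and the others equal to $0$.
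\item For $\alpha\in\R^n$ we set $\alpha_+=\max(0,\alpha_1,\dots,\alpha_n)$, $\alpha_-=\min(0,\alpha_1,\dots,\alpha_n)$ and $\osc(\alpha)=\alpha_+-\alpha_-$.
\end{itemize}

\subsection{The model and its unraveling}

\begin{defi}\label{def:model}
A \emph{quasi-free machine} on the Fock space $\Gamma(\gh\oplus\gh_0)$ is given by an operator $\kappa>0$ on $\gh$, and by operators $h=h^*$ and $\gamma_1,\dots,\gamma_n\geq0$ on $\gh$ which commute with $\kappa$. We put
\[
z_i=e^{-\beta_i\kappa},\qquad f_i=\frac{z_i}{1+z_i},\qquad E_S=\Tr\kappa .
\]
On an eigenspace $\gh_\eps$ of $\kappa$, where $z_i$ and $f_i$ are numbers, write $\gamma_i=\sum_m|g_m\rangle\langle g_m|$ and define
\[
\Phi_{i,\eps}(A)=(1-f_i)\sum_mc^*(g_m)Ac(g_m),\qquad \Phi_{i,-\eps}(A)=f_i\sum_mc(g_m)Ac^*(g_m).
\]
The Hamiltonian is $H_S=d\Gamma(h)+H_0$, where $H_0$ is quadratic in the fields of $\gh_0$. We also allow completely positive maps $\Phi_{i,0}$ whose Kraus operators are linear in these fields. The generator is $\call_0$, where for $\alpha\in\R^n$
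\[
\call_\alpha(A)=\ii[H_S,A]+\sum_{i,\delta}\Big(e^{\alpha_i\delta}\Phi_{i,\delta}(A)-\frac12\{\Phi_{i,\delta}(\Un),A\}\Big).
\]
\end{defi}

These are the thermal quasi-free semigroups of \cite[Section 2.5.3]{And}, after a Bogoliubov transform. They are given there by operators $T_S$, $\kappa_S$ and $\Theta_i\Theta_i^*$ on the phase space, all commuting with $\kappa_S$, and the jumps of the $i$-th bath have the coefficient matrix $\Theta_i\Theta_i^*(1+e^{-\beta_i\kappa_S})^{-1}$. Take for $\gh$ the positive spectral subspace of $\kappa_S$, and for $h,\kappa,\gamma_i$ the restrictions of $T_S,\kappa_S,\Theta_i\Theta_i^*$ to it. The eigenspace of $\kappa_S$ for the eigenvalue $\delta$ gives $\Phi_{i,\delta}$, and $\ker\kappa_S$ is the phase space of $\gh_0$. In particular, gauge invariance of the original model is not assumed.

The unraveling is the usual quantum jump process $\tilde\rho_t$, started from an arbitrary state $\rho$. A jump of type $(i,\delta)$ occurs at rate $\Tr\Phi_{i,\delta}^*(\tilde\rho_t)$. It replaces the state by the normalization of $\Phi_{i,\delta}^*(\tilde\rho_t)$ and adds $\delta$ to $N_t^i$. The Dyson expansion gives (see \cite{JPW,And})
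\begin{equation}\label{eq:dyson}
\E\big(e^{\scal{\alpha,N_t}}\Tr(\tilde\rho_tA)\big)=\Tr\big(\rho\,e^{t\call_\alpha}(A)\big).
\end{equation}
We call the machine \emph{driven} if $h,\gamma_i,H_0,\Phi_{i,0}$ are given piecewise continuous functions of time, while $\kappa$ and $\beta$ stay fixed. Then \eqref{eq:dyson} holds with a time-ordered exponential. By the Markov property, in both cases,
\begin{equation}\label{eq:mart}
-\dot V_s=\call_\alpha(V_s)\quad\Longrightarrow\quad e^{\scal{\alpha,N_s}}\Tr(\tilde\rho_sV_s)\ \text{ is a martingale.}
\end{equation}
Machines are not driven unless we say so.

\subsection{The Riccati flow}

The deformed semigroup preserves multiples of quasi-free states \cite{And}. We need the Heisenberg form of this fact, together with an a priori bound. Fix $\alpha$, put $x_i=e^{\alpha_i\kappa}$ and $x_\pm=e^{\alpha_\pm\kappa}$, and consider the compact convex set
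\[
\vv_\alpha=\{v=v^*\ \text{on }\gh\ :\ [v,\kappa]=0,\ x_-\leq v\leq x_+\}.
\]
We write $\Gamma(v)$ for $\Gamma(v\oplus\Un_{\gh_0})$, and $\Gamma'(v)$ for the differential of $\Gamma$ at $v$.

\begin{lem}\label{lem:riccati}
For $v\in\vv_\alpha$ we have $\call_\alpha(\Gamma(v))=\Gamma'(v)[\rr(v)]+\lambda(v)\Gamma(v)$, where
\begin{align*}
\rr(v)&=\ii[h,v]+\sum_i\Big((1-f_i)x_i\gamma_i-\frac{1-2f_i}{2}\{\gamma_i,v\}-f_ix_i^{-1}v\gamma_iv\Big),\\
\lambda(v)&=\sum_i\Tr\big(f_i\gamma_i(x_i^{-1}v-1)\big).
\end{align*}
The solutions of $\dot v=\rr(v)$ which start in $\vv_\alpha$ stay there for all positive times, even for a driven machine. If the machine is not driven, $\rr$ has a zero in $\vv_\alpha$.
\end{lem}

\begin{proof}
The fields of $\gh_0$ commute with $\Gamma(v)$, so $H_0$ and the $\Phi_{i,0}$ do not contribute. On wedge products one checks that
\[
c^*(g)\Gamma(v)c(g)=\Gamma'(v)\big[|g\rangle\langle g|\big],\qquad d\Gamma(b)\Gamma(v)=\Gamma'(v)[bv],\qquad\Gamma(v)d\Gamma(b)=\Gamma'(v)[vb].
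\]
The relation $\Gamma(v)c^*(g)=c^*(vg)\Gamma(v)$ and its adjoint give
\[
c(g)\Gamma(v)c^*(g)=\scal{g,vg}\Gamma(v)-c^*(vg)\Gamma(v)c(vg).
\]
Finally $\sum_{\delta\neq0}\Phi_{i,\delta}(\Un)=d\Gamma((1-2f_i)\gamma_i)+\Tr(f_i\gamma_i)$. The formula follows.

Along a solution, $u=v-x_-$ satisfies $\dot u=B^*u+uB+\rr(x_-)$, with
\[
B=-\ii h-\frac12\sum_i\gamma_i\big(1-2f_i+f_ix_i^{-1}(v+x_-)\big).
\]
Moreover $\rr(x_\pm)=\sum_i(1-f_i)(x_i-x_\pm)(1+z_ix_i^{-1}x_\pm)\gamma_i$, so $\rr(x_-)\geq0\geq\rr(x_+)$. By Duhamel's formula $u$ stays nonnegative. The same argument applies to $x_+-v$. Thus the solution stays in $\vv_\alpha$ and is global. If the machine is not driven, Brouwer's theorem gives for each $\tau>0$ a solution with $v(\tau)=v(0)$, that is, with $\tau^{-1}\int_0^\tau\rr(v(s))ds=0$. A limit point of $v(0)$ as $\tau\to0$ is a zero of $\rr$.
\end{proof}

\subsection{The cumulant generating functional}\label{sub:formula}

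Fix an eigenvalue $\eps$ of $\kappa$ and restrict all operators to $\gh_\eps$. Choose factorizations $\gamma_i=\theta_i\theta_i^*$ with $\theta_i:\gk_i\to\gh_\eps$. Let $\gk=\bigoplus_i\gk_i$, let $P_i$ be the projection on $\gk_i$, and let $\theta=\sum_i\theta_iP_i$. We write $x=\sum_ix_iP_i$, and similarly $z$ and $f$. The scattering matrix is
\[
S_\eps(\omega)=1-\theta^*R(\omega)\theta,\qquad R(\omega)=(-\ii\omega-G)^{-1},\qquad G=-\ii h-\tfrac12\theta\theta^*.
\]
It is defined for all but finitely many real $\omega$. It is unitary because $G+G^*=-\theta\theta^*$, and $S_\eps(\omega)=1+O(1/|\omega|)$. For any unitary $S$ on $\gk$ we put, as in \cite{KI},
\[
A_i=z_i^{-1}P_i+S^*P_iS\geq0,\qquad Y(x)=\sum_ix_iA_i=z^{-1}x+S^*xS>0,
\]
and we define the Levitov--Lesovik determinant
\begin{equation}\label{eq:D}
D_S(x)=\det(fx^{-1})\det Y(x)=\frac{\det(1+zx^{-1}S^*xS)}{\det(1+z)}.
\end{equation}

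\begin{theo}\label{theo:formula}
For any quasi-free machine, the function
\begin{equation}\label{eq:LL}
e(\alpha)=\sum_{\eps\in\spec\kappa}\ \int_\R\log D_{S_\eps(\omega)}(x)\,\frac{d\omega}{2\pi}
\end{equation}
is real analytic on $\R^n$, and it equals $\lambda(v)$ for any zero $v\in\vv_\alpha$ of $\rr$. For any initial state and any $t\geq0$,
\begin{equation}\label{eq:error}
\Big|\log\E\big(e^{\scal{\alpha,N_t}}\big)-t\,e(\alpha)\Big|\leq E_S\osc(\alpha).
\end{equation}
\end{theo}

Hence $e$ is convex, and by the G\"artner--Ellis theorem $N_t/t$ satisfies a large deviation principle with rate function $I$. By convexity, $\E(N_t)/t$ converges to $J=\nabla e(0)$, which is therefore the vector of mean fluxes in any stationary state. Note also that $e(\alpha+s\ind_n)=e(\alpha)$, and that $e$ is additive under direct sums of the one-particle data.

The proof uses the spectral factorization associated with a Riccati equation, as in the study of harmonic networks \cite{JPS}.

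\begin{proof}
{\bf The estimate at finite time:} Let $v\in\vv_\alpha$ be a zero of $\rr$. Then $e^{t\call_\alpha}(\Gamma(v))=e^{t\lambda(v)}\Gamma(v)$. The ratio of any two eigenvalues of $\Gamma(v)$ is at most $e^{E_S\osc(\alpha)}$. Since $e^{t\call_\alpha}$ is a positive map, comparing $\Un$ with multiples of $\Gamma(v)$ in \eqref{eq:dyson} gives \eqref{eq:error} with $\lambda(v)$ in place of $e(\alpha)$.

{\bf Convergence of the integral:} The unitary group is compact, so $\log D_S(x)$ is holomorphic in $\alpha$ near any real point, on a neighbourhood independent of $S$. It is smooth in $S$ and vanishes at $S=1$. Its differential at $S=1$ is $X\mapsto\Tr(fx^{-1}[x,X])=0$. The integrand is thus bounded by a constant times $\min(1,\omega^{-2})$, locally uniformly in complex $\alpha$. This gives the analyticity and allows differentiation under the integral.

{\bf Computation of the integral:} We work on one space $\gh_\eps$. With $C=\theta^*v-x\theta^*$, the equation $\rr(v)=0$ reads
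\begin{equation}\label{eq:are}
G^*v+vG+\theta x\theta^*=C^*fx^{-1}C .
\end{equation}
We have $R^*(G^*v+vG)R=-vR-R^*v$. With $U=CR\theta$, expanding $S^*xS$ and using \eqref{eq:are} gives $S^*xS=x+U+U^*+U^*fx^{-1}U$. Since $z^{-1}+1=f^{-1}$, we get
\[
Y(x)=(1+fx^{-1}U)^*\,f^{-1}x\,(1+fx^{-1}U).
\]
Therefore
\[
D_{S_\eps(\omega)}(x)=\big|\det(1+fx^{-1}CR\theta)\big|^2=\left|\frac{\det(-\ii\omega-G')}{\det(-\ii\omega-G)}\right|^2,\qquad G'=G-\theta fx^{-1}C .
\]
Equation \eqref{eq:are} also gives
\[
G'^*v+vG'=-\theta(1-f)x\theta^*-v\theta fx^{-1}\theta^*v\leq0 .
\]
As $v>0$, the eigenvalues of $G'$ have nonpositive real parts, and so do those of $G$. For two complex numbers $\mu,\mu'$ with nonpositive real parts,
\[
\lim_{L\to\infty}\int_{-L}^L\log\left|\frac{\ii\omega+\mu'}{\ii\omega+\mu}\right|^2\frac{d\omega}{2\pi}=\operatorname{Re}(\mu-\mu').
\]
The integral in \eqref{eq:LL} is therefore $\operatorname{Re}\Tr(G-G')=\Tr(\theta fx^{-1}\theta^*v-\theta f\theta^*)$. The sum over $\eps$ is $\lambda(v)$.
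\end{proof}

\begin{defi}
A machine is \emph{symmetric} if it satisfies the Gallavotti--Cohen relation $e(-\beta-\alpha)=e(\alpha)$ for all $\alpha\in\R^n$.
\end{defi}

\begin{rem}
A machine is symmetric as soon as some anti-unitary $\vartheta$ commutes with $\kappa$, $h$ and the $\gamma_i$, for instance when they are real matrices. Indeed, the change $\alpha\mapsto-\beta-\alpha$ is $x\mapsto z/x$, and \eqref{eq:D} gives $D_S(z/x)=D_{S^*}(x)$. With $\theta_i=\gamma_i^{1/2}$ we have $\vartheta S_\eps(\omega)\vartheta^{-1}=S_\eps(\omega)^*$, so that $D_{S^*}=D_S$.
\end{rem}

\section{Comparison with networks of two-bath systems}

\subsection{Junctions and single modes}

For $\eps>0$ and $b\geq0$, let
\[
p_{\eps,b}(s)=e^{-\eps s}-1+e^{-\eps b}(e^{\eps s}-1)=2e^{-\eps b/2}\Big(\cosh\big(\eps(s-\tfrac b2)\big)-\cosh\tfrac{\eps b}2\Big).
\]

\begin{defi}
A \emph{junction} of quantum $\eps$ and rate $r\geq0$ between two baths $i<j$ consists of two independent Poisson processes. They move the energy $\eps$ from $i$ to $j$ at rate $r$, and from $j$ to $i$ at rate $re^{-\eps(\beta_j-\beta_i)}$. A \emph{network} is a finite family of independent junctions. Its cumulant generating functional is
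\[
e_r(\alpha)=\sum_\eps\sum_{i<j}r^\eps_{ij}\,p_{\eps,\beta_j-\beta_i}(\alpha_i-\alpha_j),
\]
and its rate function $I_r$ is the Legendre transform of $e_r$.
\end{defi}

The simplest quasi-free machine is a \emph{single mode}, with $\gh=\C$ and $\kappa=\eps$. Put $\gamma=\sum_i\gamma_i$. Eliminating $v$ between $\rr(v)=0$ and $e=\lambda(v)$ gives
\begin{equation}\label{eq:mode}
e(\alpha)=\Big(\frac{\gamma^2}4+\sum_{i<j}\gamma_i\gamma_jf_i(1-f_j)\,p_{\eps,\beta_j-\beta_i}(\alpha_i-\alpha_j)\Big)^{1/2}-\frac\gamma2 .
\end{equation}

The decomposition of the mean fluxes into pairs cannot extend to an \emph{equality} for $e$. For a single mode coupled to three baths, $x_1^{-1/2}e(\alpha)$ converges as $\alpha_1\to+\infty$ to
\[
\big(\gamma_1(1-f_1)(\gamma_2f_2/x_2+\gamma_3f_3/x_3)\big)^{1/2}.
\]
If $e$ were a sum of functions of two variables, this limit would be a function of $x_2$ plus a function of $x_3$, and it is not. We therefore look for an inequality.

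\subsection{The comparison theorem}

\begin{theo}\label{theo:main}
For any quasi-free machine there is a network, with quanta in $\spec\kappa$, such that
\begin{equation}\label{eq:main}
\frac{e(\alpha)+e(-\beta-\alpha)}2\leq e_r(\alpha)\qquad\text{for all }\alpha\in\R^n .
\end{equation}
If the machine is symmetric, then:
\begin{enumerate}
\item We have $e\leq e_r$ and $I\geq I_r$ on $\R^n$.
\item The machine and the network have the same mean fluxes, and the asymptotic covariance matrix of the machine is at most that of the network.
\item The first two assertions remain true with the network replaced by a quasi-free machine which is a direct sum of single modes, each coupled to only two baths, with energies in $2\spec\kappa$.
\end{enumerate}
\end{theo}

\begin{rem}
Every junction is a limit of symmetric machines with the same quantum and the same mean flux. To see this, take two baths in \eqref{eq:mode} and let $\gamma\to\infty$ with $\gamma_i\gamma_jf_i(1-f_j)/\gamma=r$ fixed. The theorem is thus optimal in the following sense: for given mean fluxes, a given set of allowed quanta and any $\alpha$, the supremum of $e(\alpha)$ over the symmetric machines equals the supremum of $e_r(\alpha)$ over the networks.
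\end{rem}

The inequality $\log\det X\leq\Tr(X-1)$ applied to \eqref{eq:D} does bound $e$ by independent Poisson processes, but their rates are not in detailed balance. A bound in detailed balance has to be an equality at the two points $\alpha=0$ and $\alpha=-\beta$. We obtain one by inserting a geometric mean of positive matrices \cite{PW}.

\begin{lem}\label{lem:main}
Let $z_1,\dots,z_n>0$ and let $S$ be a unitary on $\gk$. Put
\[
M=Y(z)^{-1/2}\big(Y(z)^{1/2}\,Y(1)^{-1}\,Y(z)^{1/2}\big)^{1/2}Y(z)^{-1/2},\qquad w_{ij}(S)=\Tr(A_iMA_jM).
\]
Then $w_{ij}=w_{ji}\geq0$, and for all $x_1,\dots,x_n>0$,
\begin{equation}\label{eq:matrix}
\log D_S(x)+\log D_S(z/x)\leq\sum_{i\neq j}w_{ij}(S)\,z_j\Big(\frac{x_i}{x_j}-1\Big).
\end{equation}
Moreover $w_{ij}(S)=O(\|S-1\|^2)$ for $i\neq j$.
\end{lem}

\begin{proof}
The matrix $M$ is positive definite, so $w_{ij}$ is the trace of the product of the two nonnegative matrices $A_i$ and $MA_jM$. It is symmetric in $i,j$ by cyclicity of the trace. By construction $MY(z)M=Y(1)^{-1}$. Consider the positive definite matrix
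\[
X(x)=Y(x)^{1/2}\,M\,Y(z/x)\,M\,Y(x)^{1/2},
\]
which satisfies $X(1)=1$. Since $Y(1)=f^{-1}$ and $\det Y(z)=\det(1+z)=\det(zf^{-1})$, we have
\[
\det X(x)=\frac{\det Y(x)\,\det Y(z/x)}{\det Y(1)\,\det Y(z)}=D_S(x)\,D_S(z/x).
\]
On the other hand $Y$ is linear, so
\[
\Tr X(x)=\sum_{i,j}w_{ij}\,x_i\,\frac{z_j}{x_j}.
\]
The inequality $\log\det X(x)\leq\Tr X(x)-\Tr X(1)$ is then \eqref{eq:matrix}.

When $S=1$, each $A_i$ is a multiple of $P_i$ and $M$ commutes with the $P_i$, so $w_{ij}(1)=0$ for $i\neq j$. Thus $w_{ij}$ is a smooth nonnegative function on the unitary group which vanishes at $1$. This gives the last assertion.
\end{proof}

Since the $z_i$ are arbitrary, the lemma also applies, energy by energy, to a coherent conductor with arbitrary temperatures and chemical potentials.

\begin{proof}[Proof of Theorem \ref{theo:main}]
For $i<j$, the two terms of \eqref{eq:matrix} with indices $i,j$ add up to $w_{ij}z_i\,p_{\eps,\beta_j-\beta_i}(\alpha_i-\alpha_j)$. Define
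\[
r_{ij}^\eps=\frac{e^{-\beta_i\eps}}{4\pi}\int_\R w_{ij}(S_\eps(\omega))\,d\omega .
\]
The integrand is bounded and $O(\omega^{-2})$, so these rates are finite. Integrating \eqref{eq:matrix} and using \eqref{eq:LL} gives \eqref{eq:main}.

For a symmetric machine this is $e\leq e_r$, and $I\geq I_r$ follows by Legendre transform. The function $e_r-e$ is nonnegative and vanishes at $0$. Its gradient at $0$ is therefore zero and its Hessian is nonnegative, which is the second assertion.

For the third one, it is enough to dominate each junction by a single mode. Consider a mode of energy $2\eps$ coupled only to the baths $i<j$. Write $b=\beta_j-\beta_i$ and $p=p_{\eps,b}(\alpha_i-\alpha_j)$. We have $p_{2\eps,b}=(p+1+e^{-\eps b})^2-(1+e^{-\eps b})^2$, so \eqref{eq:mode} takes the form
\[
\big(C_0+C_1(p+1+e^{-\eps b})^2\big)^{1/2}-\frac\gamma2,\qquad C_0=\frac{\gamma^2}4-\gamma_i\gamma_j\Big(\sqrt{f_i(1-f_j)}+\sqrt{f_j(1-f_i)}\Big)^2,
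\]
with $C_1>0$. By the Cauchy--Schwarz inequality $C_0\geq\gamma^2/4-\gamma_i\gamma_j\geq0$. The functional of the mode is thus a convex function of $p$, which vanishes with a positive derivative at $p=0$. It is bounded below by $r'p$ for some $r'>0$. Multiplying $\gamma_i$ and $\gamma_j$ by $r^\eps_{ij}/r'$ gives the required mode.
\end{proof}

\subsection{The flux entering the hottest baths}

From now on no symmetry is assumed. Fix $k<n$. The flux $Q^k_t/t$ has asymptotic mean $q_k=J_1+\dots+J_k$. Its cumulant generating functional is $e_k(s)=e(s\ind_k)$, and we write $I_k$ for its rate function.

\begin{theo}\label{theo:cut}
For any quasi-free machine we have $q_k\leq0$, and for all $q\geq0$
\begin{equation}\label{eq:twosided}
I_k(-q)+\Delta_kq\ \leq\ I_k(q)\ \leq\ I_k(-q)+(\beta_n-\beta_1)q .
\end{equation}
If $\Delta_k>0$, then $Q^k$ is dominated by the junction of quantum $\bar\eps=\|\kappa\|$ between the baths $k$ and $k+1$ which has the same mean flux:
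\begin{equation}\label{eq:cut}
e_k(s)\leq\frac{|q_k|}{\bar\eps\,(1-e^{-\bar\eps\Delta_k})}\ p_{\bar\eps,\Delta_k}(s)\qquad\text{for all }s\in\R .
\end{equation}
\end{theo}

The proof starts from the factorization of Abanov and Ivanov \cite{AI}. We group their factors in pairs and locate the affinity of each pair.

\begin{lem}\label{lem:factor}
Fix $\eps$ and a unitary $S$, and let $P=P_1+\dots+P_k$. There are $m\geq0$, $u_l>0$ and $b_l\in[\Delta_k,\beta_n-\beta_1]$ such that, for $\alpha=s\ind_k$ and all $s\in\R$,
\[
D_S(x)=\prod_{l=1}^m\big(1+u_l\,p_{\eps,b_l}(s)\big),
\]
each factor being positive. If $m=0$ then $S$ commutes with $P$.
\end{lem}

\begin{proof}
Put $y=e^{\eps s}$ and $P'=S^*PS$. Then $Y(x)=yA+B$, with
\[
A=z^{-1}P+P',\qquad B=z^{-1}(1-P)+1-P'.
\]
Hence $D_S(x)=y^{-\rk P}\prod_\mu(\mu y+1-\mu)$, where $\mu\in[0,1]$ runs over the eigenvalues of $(A+B)^{-1}A$. These are the min-max values of $\scal{g,Ag}/\scal{g,(A+B)g}$. Once ordered, they increase with $A$ and decrease with $B$.

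The projections $P$ and $P'$ have the same rank. By Jordan's lemma on two projections, $\gk$ is the orthogonal sum of $\ker(P-P')$ and of $m$ invariant planes, on each of which $P$ and $P'$ are distinct and of rank one. If $m=0$ then $P=P'$. We have $\ker A=\ker P\cap\ker P'$ and $\ker B=\ran P\cap\ran P'$. So, whatever the $z_i$, the eigenvalue $1$ has multiplicity $\rk P-m$, and exactly $2m$ eigenvalues $\mu_1\leq\dots\leq\mu_{2m}$ lie in $(0,1)$. Put $o_l=\mu_l/(1-\mu_l)$ and $l'=2m+1-l$.

Suppose first that $z=z_HP+z_C(1-P)$ for two numbers $z_H,z_C$. Then $A$ and $B$ preserve each plane, and on each plane $\det A/\det B=z_C/z_H$. The $o_l$ thus come in pairs with this product, which means that $o_lo_{l'}=z_C/z_H$ for all $l$. For a general $z$ we have $z_1\geq\dots\geq z_n$. Comparing with $(z_H,z_C)=(z_1,z_n)$ and with $(z_H,z_C)=(z_k,z_{k+1})$, the monotonicity gives
\[
z_n/z_1\leq o_lo_{l'}\leq z_{k+1}/z_k .
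\]
Define $b_l$ by $e^{-\eps b_l}=o_lo_{l'}$. The lemma follows from
\[
y^{-1}(\mu_ly+1-\mu_l)(\mu_{l'}y+1-\mu_{l'})=1+(1-\mu_l)(1-\mu_{l'})\,p_{\eps,b_l}(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cut}]
Each factor in Lemma \ref{lem:factor} is an increasing function of $|s-b_l/2|$. Put $\bar\Delta=\beta_n-\beta_1$. By \eqref{eq:LL} we get $q_k=e_k'(0)\leq0$, and
\[
e_k(\Delta_k-s)\leq e_k(s)\ \text{ for }s\leq\Delta_k/2,\qquad e_k(\bar\Delta-s)\leq e_k(s)\ \text{ for }s\geq\bar\Delta/2 .
\]
Let $q\geq0$. We have $I_k(-q)+\Delta_kq=\sup_s((\Delta_k-s)q-e_k(s))$. For $s\leq\Delta_k/2$ the expression is at most $I_k(q)$ by the first inequality. For $s\geq\Delta_k/2$ it is at most $I_k(q)$ because $(\Delta_k-s)q\leq sq$. In the same way, $I_k(q)-\bar\Delta q=\sup_s(-(\bar\Delta-s)q-e_k(s))$ is at most $I_k(-q)$: use the second inequality for $s\geq\bar\Delta/2$, and $-(\bar\Delta-s)q\leq-sq$ otherwise. This proves \eqref{eq:twosided}.

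For $b>0$, normalize $p_{\eps,b}$ so that its derivative at $0$ is $-1$:
\[
\hat p_{\eps,b}(s)=\frac{p_{\eps,b}(s)}{\eps(1-e^{-\eps b})}=\frac{\cosh(\eps d)-\cosh(\eps b/2)}{\eps\sinh(\eps b/2)}=\frac{\coth(\eps b/2)(\cosh\eps s-1)-\sinh\eps s}{\eps},
\]
where $d=|s-b/2|$. The last expression is nonincreasing in $b$. For $\eps\leq\bar\eps$, the difference $\hat p_{\bar\eps,b}-\hat p_{\eps,b}$ vanishes at $d=b/2$, and its derivative in $d$ is
\[
\frac{\sinh(\bar\eps d)}{\sinh(\bar\eps b/2)}-\frac{\sinh(\eps d)}{\sinh(\eps b/2)}.
\]
This is nonpositive for $d\leq b/2$ and nonnegative for $d\geq b/2$, since $\sinh(\bar\eps d)/\sinh(\eps d)$ is nondecreasing. Thus $\hat p_{\eps,b_l}\leq\hat p_{\bar\eps,\Delta_k}$. With $\log(1+u)\leq u$, Lemma \ref{lem:factor} gives
\[
\log D_S\leq\big(-\partial_s\log D_S|_{s=0}\big)\ \hat p_{\bar\eps,\Delta_k}(s).
\]
Integrating in $\omega$ and summing over $\eps$ gives \eqref{eq:cut}.
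\end{proof}

\subsection{Bounds which are uniform in time}

The functional $e_r$ of every network is nonpositive on the set
\[
\kk=\{\alpha\in\R^n\ :\ 0\leq\alpha_k-\alpha_{k+1}\leq\Delta_k\ \text{ for all }k<n\}.
\]
We show that all quasi-free machines share this property, in a form which holds at finite times.

\begin{theo}\label{theo:finite}
Consider a quasi-free machine, possibly driven, in any initial state. For any $\alpha\in\kk$ and any bounded stopping time $\tau$,
\begin{equation}\label{eq:stop}
\E\big(e^{\scal{\alpha,N_\tau}}\big)\leq e^{E_S\osc(\alpha)} .
\end{equation}
In particular, for $k<n$ and $q\geq0$,
\begin{equation}\label{eq:tail}
\P\big(\exists t\geq0:\ Q^k_t\geq E_S+q\big)\leq e^{-\Delta_kq},
\end{equation}
and the same bound holds for the energy $-\sum_{i>k}N^i_t$ taken from the coldest baths. If the machine is not driven, then $e\leq0$ on $\kk$ and
\begin{equation}\label{eq:rate}
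I(\zeta)\geq\sum_{k=1}^{n-1}\Delta_k\,(\zeta_1+\dots+\zeta_k)_+ .
\end{equation}
\end{theo}

The inequality $e\leq0$ on $\kk$ can also be read from \eqref{eq:LL} and Fiedler's bound on the determinant of a sum \cite{Fie}. We use instead a Lyapunov function for the Riccati flow, which covers the driven case. The use of exponential martingales to bound the extreme values of a current follows \cite{NRJ,RN}.

\begin{proof}
By Fatou's lemma it is enough to prove \eqref{eq:stop} when $\alpha_k>\alpha_{k+1}$ for each $k$ with $\Delta_k>0$.

{\bf The Lyapunov function:} On a space $\gh_\eps$, the numbers $x_i$ and $a_i=z_i/x_i$ are both nonincreasing in $i$, because $\alpha\in\kk$. Moreover $x_i=x_j$ implies $a_i=a_j$. There is thus a continuous, positive and nondecreasing function $a$ on $(0,\infty)$ with $a(x_i)=a_i$ for all $i$. Let $\psi$ be a function with
\[
\psi'(u)=\frac{a(u)}{1+u\,a(u)} .
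\]
For $v\in\vv_\alpha$ we define $a(v)$ and $\psi(v)$ separately on each $\gh_\eps$. By cyclicity of the trace,
\begin{align*}
\Tr\big(\psi'(v)\rr(v)\big)&=\sum_i\Tr\big((1-f_i)\gamma_i\,(x_i-v)(1+a_iv)\psi'(v)\big),\\
\lambda(v)&=-\sum_i\Tr\big((1-f_i)\gamma_i\,(x_i-v)\,a_i\big).
\end{align*}
Adding the two lines and using the monotonicity of $a$, we obtain
\begin{equation}\label{eq:lyap}
\lambda(v)+\Tr\big(\psi'(v)\rr(v)\big)=\sum_i\Tr\Big((1-f_i)\gamma_i\,\frac{(x_i-v)(a(v)-a(x_i))}{1+v\,a(v)}\Big)\leq0 .
\end{equation}
Note that $\psi$ does not depend on $h$ or on the $\gamma_i$.

{\bf The martingale:} Let $\tau\leq t$. Solve $-\dot v_s=\rr(v_s)$ on $[0,t]$ with $v_t=1$. By Lemma \ref{lem:riccati} we have $v_s\in\vv_\alpha$, and
\[
V_s=\exp\Big(-\int_0^s\lambda(v_{s'})ds'\Big)\Gamma(v_s)
\]
satisfies $-\dot V_s=\call_\alpha(V_s)$. By \eqref{eq:lyap}, $\int_0^s\lambda(v_{s'})ds'\leq\Tr\psi(v_s)-\Tr\psi(v_0)$. With $W(v)=e^{-\Tr\psi(v)}\Gamma(v)$, optional stopping in \eqref{eq:mart} therefore gives
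\[
\E\Big(e^{\scal{\alpha,N_\tau}}\Tr\big(\tilde\rho_\tau W(v_\tau)\big)\Big)\leq\Tr\big(\rho\,W(v_0)\big).
\]
The logarithm of an eigenvalue of $W(v)$ is a sum of terms $\nu\log u-\psi(u)$ with $\nu\in\{0,1\}$, one for each eigenvalue $u$ of $v$. We have $0\leq u\psi'(u)\leq1$. By the mean value theorem, two such terms relative to the same $\eps$ differ by
\[
(\nu-\eta)\log u-(\nu'-\eta)\log u'
\]
for some $\eta\in[0,1]$. For $\eta=0$ and for $\eta=1$ this is a difference of two points of $[\eps\alpha_-,\eps\alpha_+]$, so it is always at most $\eps\osc(\alpha)$. Hence any eigenvalue of $W(v_0)$ is at most $e^{E_S\osc(\alpha)}$ times any eigenvalue of $W(v_\tau)$. This proves \eqref{eq:stop}.

{\bf The consequences:} Take $\alpha=\Delta_k\ind_k$, or $\alpha=\Delta_k(\ind_k-\ind_n)$ for the coldest baths. Stop at the minimum of $t$ and of the first passage at level $E_S+q$. Markov's inequality gives \eqref{eq:tail} as $t\to\infty$. Taking $\tau=t$ gives $e\leq0$ on $\kk$. Thus $I(\zeta)\geq\scal{\alpha,\zeta}$ for all $\alpha=\sum_ks_k\ind_k$ with $0\leq s_k\leq\Delta_k$, which is \eqref{eq:rate}.
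\end{proof}

\begin{prop}
Assume that the temperatures are distinct. For every $\zeta$ with $\sum_i\zeta_i=0$ there is a machine for which \eqref{eq:rate} is an equality. For every $E_S>0$ and every $q\in\{0,E_S,2E_S,\dots\}$ there are machines which come arbitrarily close to equality in \eqref{eq:tail}.
\end{prop}

\begin{proof}
Put $y_k=\zeta_1+\dots+\zeta_k$. Between the baths $k$ and $k+1$, place a single mode whose mean flux into the bath $k$ is $-|y_k|$. Then $I(\zeta)$ is the sum over $k$ of the rate functions of these modes at $y_k$. By \eqref{eq:twosided} for two baths, the $k$-th term is $\Delta_k(y_k)_+$.

For the second assertion, take one mode of energy $\eps=E_S$ between the baths $k$ and $k+1$, initially occupied. Let $\nu_t\in\{0,1\}$ be its occupation, let $\alpha=\Delta_k\ind_k$, and let $v>0$ be the zero of $\rr$. We have $e(\alpha)=0$ by \eqref{eq:mode}, so $e^{\Delta_kQ^k_t}v^{\nu_t}$ is a martingale. It is bounded until the first time $\tau$ at which $Q^k_t=E_S+q$, and $\nu_\tau=0$. Since $Q^k_t\to-\infty$ in probability, we get $\P(\tau<\infty)=v\,e^{-\Delta_k(E_S+q)}$. Finally $v\to x_k=e^{\Delta_kE_S}$ as $\gamma_{k+1}/\gamma_k\to0$.
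\end{proof}

\subsection{The example of the one-way chain}

It remains to show that the symmetry cannot be dropped from the second part of Theorem \ref{theo:main}. We use a cascaded system in the sense of \cite{Gar}. Let $n\geq3$ and $\beta_1<\dots<\beta_n$. Take $\gh=\C^{n-1}$ with basis $g_1,\dots,g_{n-1}$, put $g_0=g_n=0$, and let $\sigma$ be the shift $\sigma g_l=g_{l+1}$, $1\leq l<n$. The \emph{one-way chain} is the machine with $\gh_0=\{0\}$ and
\[
\kappa=1,\qquad h=\frac\ii2(\sigma^*-\sigma),\qquad\gamma_i=|g_{i-1}+g_i\rangle\langle g_{i-1}+g_i| .
\]
Since $\sum_i\gamma_i=2+\sigma+\sigma^*>0$, it is positivity improving by the Kalman criterion \cite[Theorem 20]{And}.

\begin{prop}\label{prop:chain}
The functional $e$ of the one-way chain is not bounded above by any finite sum of functionals of quasi-free machines, each coupled to at most $n-1$ of the baths.
\end{prop}

\begin{proof}
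{\bf Some zeros of $e$:} We take $\gk_i=\C$. Here $G=-1-\sigma$, so $R(\omega)=\sum_{l\geq0}(-\sigma)^l(1-\ii\omega)^{-l-1}$. The scattering matrix thus satisfies
\[
S_{ij}=0\ \text{ for }j\geq i+2,\qquad|S_{n1}|=|1-\ii\omega|^{1-n}\neq0 .
\]
For $1\leq m\leq n$ consider the point $\alpha^{(m)}\in\kk$ with entries $(\beta_m-\beta_i)_+$. Note that $\alpha^{(1)}=0$ and $\alpha^{(2)}=\Delta_1\ind_1$. The rank-one projections $S^*P_iS$ for $i<m$ and $P_j$ for $j>m$ are mutually orthogonal. At $\alpha^{(m)}$ we therefore have
\[
X:=zx^{-1}S^*xS=z_m+\sum_{i<m}(z_i-z_m)S^*P_iS+\sum_{j>m}(z_j-z_m)P_j .
\]
The eigenvalues of $X$ are $z_1,\dots,z_n$, so $D_S(x)=1$ and $e(\alpha^{(m)})=0$.

Differentiating \eqref{eq:D} in $\alpha_n$ gives $\partial_n\log D_S=\Tr\big(X(1+X)^{-1}(S^*P_nS-P_n)\big)$. The matrix $X(1+X)^{-1}$ equals $f$ at $\alpha^{(1)}$, and $f+(f_1-f_2)(S^*P_1S-P_1)$ at $\alpha^{(2)}$. Hence
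\begin{equation}\label{eq:gap}
\partial_ne(\alpha^{(2)})-\partial_ne(\alpha^{(1)})=-(f_1-f_2)\int_\R|S_{n1}(\omega)|^2\frac{d\omega}{2\pi}\neq0 .
\end{equation}

{\bf The contradiction:} By additivity we may suppose that $e\leq\sum_{l=1}^ne^{(l)}$, where $e^{(l)}$ is the functional of a machine with $\gamma_l=0$. It does not depend on $\alpha_l$. By Theorem \ref{theo:finite} we have $e^{(l)}(\alpha^{(m)})\leq0$, so all these numbers vanish. The gradients of $e$ and of $\sum_le^{(l)}$ then agree at each $\alpha^{(m)}$. To contradict \eqref{eq:gap}, it is enough to show that no $\partial_ne^{(l)}$ depends on $\alpha_1$.

This is clear for $l=1$ and $l=n$. Let $1<l<n$. Once their $l$-th entries are set to zero, $\alpha^{(l-1)}$, $\alpha^{(l)}$ and $\alpha^{(l+1)}$ are three distinct points of a line of direction $\ind_{l-1}$. The function $e^{(l)}$ is convex and analytic and vanishes at these points, so it vanishes on the line. A finite convex function which is constant on a line is constant on every parallel line, so $e^{(l)}(s\ind_{l-1})=0$ for all $s$.

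For $0<s<\Delta_{l-1}$, each factor in Lemma \ref{lem:factor} with $k=l-1$ is less than $1$. The scattering matrices of this machine therefore commute with $P_1+\dots+P_{l-1}$ for almost every $\omega$. Their determinants \eqref{eq:D} are then products of a function of $x_1,\dots,x_{l-1}$ and a function of the other variables. Thus $\partial_ne^{(l)}$ does not depend on $\alpha_1$.
\end{proof}

By Theorem \ref{theo:main}, the one-way chain is not symmetric. The Gallavotti--Cohen relation, which is quoted in \cite[Section 3.2]{And} for all positivity improving thermal models, thus needs an assumption such as time-reversal invariance which also involves the Hamiltonian.

\begin{thebibliography}{99}
\bibitem{AI} A. G. Abanov and D. A. Ivanov, Factorization of quantum charge transport for non-interacting fermions, \emph{Phys. Rev. B} 79, 205315 (2009).
\bibitem{And} S. Andr\'eys, Energy exchange and entropy for quasi-free fermionic semigroups, arXiv:1910.01503 (2019).
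\bibitem{AP} S. Attal and Y. Pautrat, From repeated to continuous quantum interactions, \emph{Ann. Henri Poincar\'e} 7 (2006).
\bibitem{BS} K. Brandner and K. Saito, Thermodynamic bound on current fluctuations in coherent conductors, \emph{J. Phys. A} 58, 435002 (2025).
\bibitem{EZ} J.-P. Eckmann and E. Zabey, Strange heat flux in (an)harmonic networks, \emph{J. Stat. Phys.} 114 (2004).
\bibitem{EHM} M. Esposito, U. Harbola and S. Mukamel, Nonequilibrium fluctuations, fluctuation theorems, and counting statistics in quantum systems, \emph{Rev. Mod. Phys.} 81 (2009).
\bibitem{Fie} M. Fiedler, Bounds for the determinant of the sum of hermitian matrices, \emph{Proc. Amer. Math. Soc.} 30 (1971).
\bibitem{GA} K. Ganguly and B. K. Agarwalla, Full counting statistics for boundary driven transport in presence of correlated gain and loss channels, arXiv:2511.12539 (2025).
\bibitem{Gar} C. W. Gardiner, Driving a quantum system with the output field from another driven quantum system, \emph{Phys. Rev. Lett.} 70 (1993).
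\bibitem{JPS} V. Jak\v{s}i\'c, C.-A. Pillet and A. Shirikyan, Entropic fluctuations in thermally driven harmonic networks, \emph{J. Stat. Phys.} 166 (2017).
\bibitem{JPW} V. Jak\v{s}i\'c, C.-A. Pillet and M. Westrich, Entropic fluctuations of quantum dynamical semigroups, \emph{J. Stat. Phys.} 154 (2014).
\bibitem{JFG} T. Jin, M. Filippone and T. Giamarchi, Generic transport formula for a system driven by Markovian reservoirs, arXiv:2008.11747 (2020).
\bibitem{KI} D. Kambly and D. A. Ivanov, On the statistics of quantum transfer of non-interacting fermions in multi-terminal junctions, arXiv:0907.2565 (2009).
\bibitem{LL} L. S. Levitov and G. B. Lesovik, Charge distribution in quantum shot noise, \emph{JETP Lett.} 58, 230 (1993).
\bibitem{LPS} N. Linden, S. Popescu and P. Skrzypczyk, How small can thermal machines be? The smallest possible refrigerator, \emph{Phys. Rev. Lett.} 105 (2010).
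\bibitem{MP} E. A. Martinez and J. P. Paz, Dynamics and thermodynamics of linear quantum open systems, arXiv:1207.4256 (2012).
\bibitem{NRJ} I. Neri, \'E. Rold\'an and F. J\"ulicher, Statistics of infima and stopping times of entropy production and applications to active molecular processes, \emph{Phys. Rev. X} 7 (2017).
\bibitem{PW} W. Pusz and S. L. Woronowicz, Functional calculus for sesquilinear forms and the purification map, \emph{Rep. Math. Phys.} 8 (1975).
\bibitem{RN} A. Raghu and I. Neri, Effective affinity for generic currents in Markov processes, arXiv:2406.08926 (2024).
\bibitem{Ser} A. Serafini, M. Lostaglio, S. Longden, U. Shackerley-Bennett, C.-Y. Hsieh and G. Adesso, Gaussian thermal operations and the limits of algorithmic cooling, arXiv:1909.06123 (2019).
\bibitem{SFA} N. Sobrino, R. Fazio and M. Acciai, Thermodynamic bound on the Fano factor of a coherent thermoelectric heat engine, arXiv:2607.11704 (2026).
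\bibitem{TS} L. Tesser and J. Splettstoesser, Out-of-equilibrium fluctuation-dissipation bounds, \emph{Phys. Rev. Lett.} 132, 186304 (2024).
\bibitem{WLSA} Z. Wang, Y. Li, R. Seoane Souto and J. C. Abadillo-Uriel, Exact characterization of three-terminal fermion counting under one-body scattering, arXiv:2611.17122 (2026).
\end{thebibliography}

\end{document}
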